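\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumitem}
\usepackage[left=3.2cm,right=3.2cm,top=2.3cm,bottom=2.3cm]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{lem}{Lemma}[subsection]
\newtheorem{prop}[lem]{Proposition}
\newtheorem{thm}[lem]{Theorem}
\newtheorem{cor}[lem]{Corollary}
\newtheorem*{hmain}{Theorem~\ref{thm:main}}
\newtheorem*{hcorner}{Corollary~\ref{cor:corner}}
\newtheorem*{hunits}{Theorem~\ref{thm:units}}
\newtheorem*{hexample}{Theorem~\ref{thm:example}}
\theoremstyle{definition}
\newtheorem{remark}[lem]{Remark}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\UV}{\mathscr{U}}
\newcommand{\PhiL}{\Phi^{\mathsf{L}}}
\newcommand{\Ac}{\mathfrak{A}}
\newcommand{\Bc}{\mathcal{Z}}
\newcommand{\Aa}{\mathsf{A}}
\newcommand{\Ba}{\mathsf{Z}}
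\newcommand{\Maa}{\mathsf{M}}
\newcommand{\Wa}{\mathsf{W}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\lv}{\mathfrak{l}}
\newcommand{\vac}{\mathbf{1}}
\newcommand{\Vb}{\overline{V}}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Mat}{Mat}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\red}{red}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\wt}{wt}

\begin{document}

\title[]{Morita equivalences for Zhu's algebra without identity elements}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{17B69 (primary), 16D90, 17B67 (secondary)}
\keywords{vertex algebras, Zhu algebra, mode transition algebra, Morita equivalence}

\begin{abstract}
Damiolini, Gibney and Krashen proved that the $d$-th mode transition algebra $\Ac_d$ of a vertex operator algebra $V$ is Morita equivalent to an ideal $\Ba_d$ of Zhu's algebra $\Aa$, provided that $\Ac_d$ is strongly unital and $\Ba_d$ is unital. Working with firm modules, we remove both hypotheses, and we compute the ideal for every $V$ of CFT type. It is $\Aa$ itself unless the simple quotient of $V$ vanishes in degree $d$, when it is the augmentation ideal. We then show that an identity element of $\Ac_d$ is always strong, and that it forces $\Ba_d$ to be unital if $d\neq1$. For $d=1$ this implication is false. We construct a simple counterexample from the affine vertex algebra of type $E_6$ at level $-3$.
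\end{abstract}

\maketitle

\section*{Introduction}

Let $V\neq\CC$ be a vertex operator algebra (VOA) of CFT type. On an $\NN$-graded $V$-module, Zhu's algebra $\Aa$ acts in degree $0$, and the mode transition algebra $\Ac_d$ of \cite{DGK1} acts in degree $d$. To compare the two, Damiolini, Gibney and Krashen defined the zig-zag ideal $\Ba_d\subset\Aa$, spanned by the operators that pass from degree $0$ to degree $d$ and back. The main theorem of \cite{DGK2} states that $\Ac_d$ and $\Ba_d$ have equivalent module categories if $\Ac_d$ is strongly unital and $\Ba_d$ is unital.

The first hypothesis is restrictive. It fails, in some degrees, for the non-rational Virasoro VOAs and the triplet algebras \cite{DGK1}, and for $M(1)^+$ and generic affine VOAs \cite{GL} (see also \cite{Cai}). The second is checked in \cite{DGK2} when $\Aa$ is semisimple, or commutative and Noetherian. Our main result needs neither hypothesis, and it identifies $\Ba_d$.

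To state it, call a module $\Maa$ over a ring $R$ \emph{firm} if the action map $R\otimes_R\Maa\to\Maa$ is bijective. Over a unital ring, the firm modules are exactly the unital ones. Let $\Vb$ be the simple quotient of $V$, and let $\mm\subset\Aa$ be the augmentation ideal, that is, the annihilator of the vacuum vector.

\begin{hmain}
For every $V$ and every $d\in\NN$, the categories of firm $\Ac_d$-modules and firm $\Ba_d$-modules are equivalent, and
\[
\Ba_d=\begin{cases}\Aa&\text{if }\Vb_d\neq0,\\ \mm&\text{if }\Vb_d=0.\end{cases}
\]
In particular, if $V$ is simple or has nonzero central charge, then for all $d\geq2$ the category of firm $\Ac_d$-modules is equivalent to the category of $\Aa$-modules.
\end{hmain}

The passage to firm modules is formal, and is a case of the theorem of Kato and Ohtake on Morita contexts \cite{KO,BV}. The new point is the computation of $\Ba_d$. It comes from a short identity, related to the familiar fact that $L_{-1}$ kills only vacuum-like vectors \cite{Li94}. In \cite{DGK2}, an equivalence with $\Aa$ itself requires strong unitality together with assumptions on the idempotent ideals of $\Aa$, for instance that $\Aa$ be commutative, Noetherian and connected.

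When the central charge $c$ is nonzero, the equivalence comes from an explicit idempotent. This gives a relation among the higher level Zhu algebras $\Aa_d$ of \cite{DLM} that has the same form for all $V$.

\begin{hcorner}
If $c\neq0$ and $d\geq2$, then
\[
e_d=\frac{12}{c(d^3-d)}\Big(L_{-d}-\frac{2d}{(d+1)!}L_{-1}^d\Big)L_d
\]
is an idempotent of $\Aa_d$, with $e_d\Aa_de_d\cong\Aa$ and $\Aa_d/\Aa_de_d\Aa_d\cong\Aa_{d-1}$.
\end{hcorner}

We next ask what is needed for a Morita equivalence of unital rings, as in \cite{DGK2}. Outside degree one, an identity element in $\Ac_d$ suffices.

\begin{hunits}
Any identity element of $\Ac_d$ is a strong identity. If $\Ac_d$ has one, and either $d\neq1$ or $V_1\neq0$, then $\Ba_d=\Aa$ and the unital rings $\Ac_d$ and $\Aa$ are Morita equivalent.
\end{hunits}

As a consequence, the formula $\Aa_d\cong\prod_{j\le d}\Mat_{\dim V_j}(\Aa)$ of \cite{DGK2} holds under much weaker assumptions (Corollary~\ref{cor:higher}).

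This leaves the case $d=1$, $V_1=0$. There a unital $\Ac_1$ still forces $\Ba_1$ to be unital if $\Vb$ is the only simple module of conformal weight zero (Proposition~\ref{prop:weightzero}). One might expect the same in general. Most of this paper is spent showing that it is false.

\begin{hexample}
There is a simple VOA of CFT type for which $\Ac_1$ is strongly unital and $\Ba_1$ is not unital.
\end{hexample}

So the first hypothesis of \cite{DGK2} implies the second, for all VOAs, precisely when $d\neq1$. We do not know whether $\Ba_1$ can fail to be unital when \emph{every} $\Ac_d$ is strongly unital.

The closest work since \cite{DGK2} is that of Gao and Liu \cite{GL}. They prove that all the $\Ac_d$ are strongly unital if and only if induction from $\Aa$ gives a Morita-type equivalence with admissible $V$-modules. Our results concern one degree at a time, and Theorem~\ref{thm:main} applies when their equivalent conditions fail. In other directions, mode transition algebras of $\ZZ$-graded vertex algebras are studied in \cite{BFOY}. The rationality criterion of \cite{DGK2}, which we do not pursue, has been sharpened in \cite{DGRZ} for simple, self-contragredient, strongly finitely generated VOAs.

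\subsection*{Plan of the paper}
Section~\ref{sec:zigzag} fixes notation and computes the ideals $\Ba_d$. Theorem~\ref{thm:main} and Corollary~\ref{cor:corner} are proved in Section~\ref{sec:morita}. Section~\ref{sec:units} treats identity elements and higher level Zhu algebras. The example is constructed in Section~\ref{sec:example}.

\section{Mode transition algebras and zig-zag ideals}\label{sec:zigzag}

\subsection{Notation}
We take the following facts from \cite{DGK1,DGK2}. Let $\UV=\bigoplus_n\UV_n$ be the universal enveloping algebra of $V$. For $a\in V_k$ put $a_n=a_{(n+k-1)}\in\UV_{-n}$. Let $\mathrm N_{\mathsf L}$ and $\mathrm N_{\mathsf R}$ be the closures of $\UV\cdot\UV_{\le-1}$ and $\UV_{\ge1}\cdot\UV$, and set
\[
\Ac_{d,0}=(\UV/\mathrm N_{\mathsf L})_d,\qquad \Ac_{0,-d}=(\UV/\mathrm N_{\mathsf R})_{-d}.
\]
We use the same symbol for an element of $\UV$ and for its classes. For $d=0$ both spaces equal $\Aa$, which is spanned by the classes $[a]$ of the zero modes $a_0$. The class $h=[\omega]$ of the conformal vector is central. The ideal $\mm$ is spanned by the $[a]$ with $a$ of positive weight, and $\Aa=\CC\oplus\mm$.

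The space $\Ac_{d,0}$ is a right $\Aa$-module and $\Ac_{0,-d}$ is a left $\Aa$-module. The $V$-module induced from an $\Aa$-module $\Maa$ has components $\PhiL(\Maa)_d=\Ac_{d,0}\otimes_\Aa\Maa$. Multiplication in $\UV$ induces a pairing $\star\colon\Ac_{0,-d}\times\Ac_{d,0}\to\Aa$, and $\Ba_d$ is the span of its image. The algebra $\Ac_d=\Ac_{d,0}\otimes_\Aa\Ac_{0,-d}$ acts on $\Ac_{d,0}$ and $\Ac_{0,-d}$, and hence on itself, by
\[
(u\otimes v)\star u'=u\,(v\star u'),\qquad v'\star(u\otimes v)=(v'\star u)\,v.
\]
A \emph{strong identity} is an element of $\Ac_d$ acting as the identity on both $\Ac_{d,0}$ and $\Ac_{0,-d}$. If there is one, $\Ac_d$ is \emph{strongly unital}.

The algebra $\UV_0$ acts on these two spaces through its quotient $\Aa_d$. The action of $\Ac_d$ is obtained from this one by the homomorphism $\mu_d(u\otimes v)=uv$, and for $d\ge1$ the sequence
\begin{equation}\label{eq:exact}
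\Ac_d\xrightarrow{\ \mu_d\ }\Aa_d\longrightarrow\Aa_{d-1}\longrightarrow0
\end{equation}
is exact. Finally, $\UV$ has an anti-involution $\theta$ that reverses degrees and exchanges $\mathrm N_{\mathsf L}$ with $\mathrm N_{\mathsf R}$.

\begin{remark}\label{rmk:nonzero}
As $V\neq\CC$, we have $\omega\neq0$. Since $L_1^nL_{-1}^n\omega$ is a positive multiple of $\omega$, it follows that $V_d\neq0$ for all $d\neq1$. The same applies to $\Vb$ when $\Vb\neq\CC$, in particular when $V$ is simple or $c\neq0$.
\end{remark}

\subsection{Computing the zig-zag ideals}

\begin{lem}\label{lem:key}
For $a\in V_k$ and $d\in\NN$, one has $a_d\star L_{-1}^d=k(k+1)\cdots(k+d-1)\,[a]$.
\end{lem}

\begin{proof}
In $\UV$ we have $a_nL_{-1}=L_{-1}a_n+(n+k-1)a_{n-1}$, and $L_{-1}\UV\subset\mathrm N_{\mathsf R}$. Apply this for $n=d,d-1,\dots,1$.
\end{proof}

\begin{prop}\label{prop:zigzag}
If $\Vb_d\neq0$ then $\Ba_d=\Aa$. Otherwise $\Ba_d=\mm$.
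\end{prop}

\begin{proof}
The coefficient in Lemma~\ref{lem:key} is nonzero for $k\geq1$. So $\mm\subset\Ba_d$, and $\Ba_d$ is $\mm$ or $\Aa$. It is $\Aa$ exactly when $vu\vac\neq0$ for some $u\in\UV_d$ and $v\in\UV_{-d}$. Since $\UV_d\vac=V_d$, this says that some vector of $V_d$ generates the module $V$. Equivalently, $V_d$ is not contained in the maximal ideal of $V$.
\end{proof}

For the universal Virasoro VOA and $d=1$, this recovers the equality $\Ba_1=h\,\CC[h]$ found in \cite{DGK2}.

\section{Morita equivalences for firm modules}\label{sec:morita}

\subsection{The equivalence}
Consider the functors
\[
F(\Maa)=\Ac_{d,0}\otimes_\Aa\Maa=\PhiL(\Maa)_d,\qquad G(\Wa)=\Ac_{0,-d}\otimes_{\Ac_d}\Wa
\]
between $\Aa$-modules and $\Ac_d$-modules.

A firm $\Ba_d$-module $\Maa\cong\Ba_d\otimes_{\Ba_d}\Maa$ inherits an action of $\Aa$. Moreover, if an $\Aa$-module satisfies $\Ba_d\Maa=\Maa$, then $\Ba_d\otimes_{\Ba_d}\Maa=\Ba_d\otimes_\Aa\Maa$, and every $\Ba_d$-linear map from $\Maa$ to an $\Aa$-module is $\Aa$-linear. We may therefore regard the firm $\Ba_d$-modules as the full subcategory of $\Aa$-modules for which $\Ba_d\otimes_\Aa\Maa\to\Maa$ is bijective.

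\begin{thm}\label{thm:main}
For every $V$ and $d$, the functors $F$ and $G$ are inverse equivalences between firm $\Ba_d$-modules and firm $\Ac_d$-modules. Here $\Ba_d=\Aa$ if $\Vb_d\neq0$, and $\Ba_d=\mm$ otherwise. In particular, if $V$ is simple or $c\ne0$, then for $d\geq2$ the category of firm $\Ac_d$-modules is equivalent to that of $\Aa$-modules.
\end{thm}

\begin{proof}
By Proposition~\ref{prop:zigzag} and Remark~\ref{rmk:nonzero}, only the first assertion remains. We include the argument (cf.\ \cite{KO,BV}), which works for any Peirce algebra in the sense of \cite{DGK2}.

Let $\Bc_d=\Ac_{0,-d}\otimes_{\Ac_d}\Ac_{d,0}$ be the zig-zag algebra, and let $K$ be the kernel of $\star\colon\Bc_d\to\Ba_d$. If $\sum v_i\otimes u_i\in K$, then
\[
\sum v_i\otimes u_i(v\star u)=\sum v_i\otimes\big((u_i\otimes v)\star u\big)=\sum(v_i\star u_i)v\otimes u=0.
\]
So $K\Ba_d=0$, and $K\otimes_\Aa\Maa=0$ whenever $\Ba_d\Maa=\Maa$. It follows that $\Maa$ is firm if and only if the natural map
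\[
\sigma_\Maa\colon GF(\Maa)=\Bc_d\otimes_\Aa\Maa\longrightarrow\Maa
\]
is bijective. By definition, $\Wa$ is firm if and only if
\[
\tau_\Wa\colon FG(\Wa)=\Ac_d\otimes_{\Ac_d}\Wa\longrightarrow\Wa
\]
is bijective. Associativity of $\star$ gives $F(\sigma_\Maa)=\tau_{F(\Maa)}$ and $G(\tau_\Wa)=\sigma_{G(\Wa)}$. Hence $F$ and $G$ preserve firmness, and on firm modules $\sigma$ and $\tau$ exhibit them as mutually inverse.
\end{proof}

\subsection{An explicit idempotent}

\begin{cor}\label{cor:corner}
Let $c\neq0$ and $d\geq2$, and put
\[
u_d=\frac{12}{c(d^3-d)}\Big(L_{-d}-\frac{2d}{(d+1)!}L_{-1}^d\Big).
\]
Then $e_d=u_dL_d$ is an idempotent of $\Aa_d$, with $e_d\Aa_de_d\cong\Aa$ and $\Aa_d/\Aa_de_d\Aa_d\cong\Aa_{d-1}$.
\end{cor}

\begin{proof}
We have $L_d\star L_{-d}=2dh+\frac c{12}(d^3-d)$, and $L_d\star L_{-1}^d=(d+1)!\,h$ by Lemma~\ref{lem:key}. Thus $L_d\star u_d=1$. So $\epsilon=u_d\otimes L_d$ is an idempotent of $\Ac_d$ with $\mu_d(\epsilon)=e_d$. It generates $\Ac_d$ as an ideal, because
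\[
u\otimes v=(u\otimes L_d)\star\epsilon\star(u_d\otimes v).
\]
By \eqref{eq:exact}, $e_d$ then generates the kernel of $\Aa_d\to\Aa_{d-1}$.

As $\mu_d(\Ac_d)$ is an ideal containing $e_d$, we have $e_d\Aa_de_d=\mu_d(\epsilon\star\Ac_d\star\epsilon)$. This is the image of the homomorphism $\Aa\to\Aa_d$, $a\mapsto\mu_d(u_da\otimes L_d)$. The homomorphism is injective, since the image of $a$ sends $u_d\in\Ac_{d,0}$ to $u_da$, and $L_d\star u_da=a$.
\end{proof}

\section{Identity elements and their consequences}\label{sec:units}

\subsection{Every identity is strong}

\begin{thm}\label{thm:units}
Suppose that $\Ac_d$ has an identity element.
\begin{enumerate}[label=\textup{(\alph*)}]
\item The identity is strong, $\Ac_{d,0}$ is a finitely generated projective $\Aa$-module, and $\Ac_d\cong\End_\Aa(\Ac_{d,0})$.
\item If $d\neq1$ or $V_1\neq0$, then $\Ba_d=\Aa$, and $\Ac_d$ is Morita equivalent to $\Aa$.
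\end{enumerate}
\end{thm}

\begin{proof}
We first show that
\begin{equation}\label{eq:full}
\Ac_{d,0}\Ba_d=\Ac_{d,0}\qquad\text{and}\qquad\Ba_d\Ac_{0,-d}=\Ac_{0,-d}.
\end{equation}
By Proposition~\ref{prop:zigzag} we may assume that $\Ba_d=\mm$. The space $\Ac_d\star\Ac_d$ is spanned by the $ua\otimes v$ with $a\in\mm$, and $\Aa/\mm=\CC$. Therefore
\[
0=\Ac_d/(\Ac_d\star\Ac_d)\cong(\Ac_{d,0}/\Ac_{d,0}\mm)\otimes_\CC(\Ac_{0,-d}/\mm\Ac_{0,-d}).
\]
The anti-involution $\theta$ exchanges $\Ac_{d,0}$ with $\Ac_{0,-d}$, so it preserves $\Ba_d$ and identifies the two tensor factors. Hence both factors vanish, which proves \eqref{eq:full}.

By \eqref{eq:full}, $\Ac_{d,0}=\Ac_d\star\Ac_{d,0}$ and $\Ac_{0,-d}=\Ac_{0,-d}\star\Ac_d$, so the identity is strong. Write it as $\sum u_i\otimes v_i$. Then the $u_i$ and the maps $v_i\star-$ form a finite dual basis of $\Ac_{d,0}$. The map $\varphi\mapsto\sum\varphi(u_i)\otimes v_i$ is inverse to the action map $\Ac_d\to\End_\Aa(\Ac_{d,0})$. This proves (a).

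If $\Ba_d=\mm$, then $\PhiL(V_0)_d=\Ac_{d,0}/\Ac_{d,0}\mm=0$. Since $\PhiL(V_0)$ surjects onto $V$, we get $V_d=0$, and $d=1$ by Remark~\ref{rmk:nonzero}. Now (b) follows from Theorem~\ref{thm:main}.
\end{proof}

The last formula below was obtained in \cite{DGK2} under further assumptions, among them that $V$ is simple and that $\Aa$ is commutative, connected and Noetherian.

\begin{cor}\label{cor:higher}
Suppose that $\Ac_j$ is unital for all $j\leq d$. Then $\Aa_d\cong\prod_{j=0}^d\End_\Aa(\Ac_{j,0})$. If $V_1\neq0$, this ring is Morita equivalent to a product of $d+1$ copies of $\Aa$. If finitely generated projective right $\Aa$-modules are free, then
\[
\Aa_d\cong\prod_{j=0}^d\Mat_{\dim V_j}(\Aa).
\]
\end{cor}

\begin{proof}
By \cite[Theorem 6.0.1]{DGK1}, $\Aa_j\cong\Ac_j\times\Aa_{j-1}$ when $\Ac_j$ is unital. The first two claims then follow from Theorem~\ref{thm:units}.

If $\Ac_{j,0}$ is free, its rank is $\dim\PhiL(V_0)_j$. Let $w$ be a vector of degree $j$ in the kernel of $\PhiL(V_0)\to V$, and let $\sum u_i\otimes v_i$ be the strong identity of $\Ac_j$. The kernel vanishes in degree $0$, so $w=\sum u_i(v_iw)=0$. Thus the rank is $\dim V_j$.
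\end{proof}

\subsection{Degree one}
The next two statements indicate where to look for the example of Theorem~\ref{thm:example}.

\begin{prop}\label{prop:weightzero}
Suppose that $\Ac_1$ is unital and that $V_0$ is the only simple $\Aa$-module killed by $h$. Then $\Ba_1$ is unital.
\end{prop}

\begin{proof}
We may assume $\Ba_1=\mm$. Then $\mm=\Ac_{0,-1}\star L_{-1}$ by Lemma~\ref{lem:key}. If $\sum u_i\otimes v_i$ is the strong identity, the $v_i$ generate $\Ac_{0,-1}$, so $\mm$ is a finitely generated left ideal. Also $\mm^2=\mm$ by \eqref{eq:full}. By hypothesis $\mm/h\Aa$ is the Jacobson radical of $\Aa/h\Aa$, so Nakayama's lemma gives $\mm=h\Aa$. Then $h=h^2a$ for some $a\in\Aa$, and $ha$ is an identity for $\mm$.
\end{proof}

\begin{lem}\label{lem:gap}
Suppose that $p(h)=0$ for a nonzero polynomial $p$, no two of whose roots differ by $1$. Then $\Ac_1$ is strongly unital.
\end{lem}

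\begin{proof}
By \eqref{eq:exact}, we can write $p(L_0)=\mu_1(\sum u_i\otimes v_i)$ in $\Aa_1$. This element acts on $\Ac_{1,0}$ and on $\Ac_{0,-1}$ as multiplication by the central element $p(h+1)$ of $\Aa$. That element is invertible, because $p(s)$ and $p(s+1)$ are coprime. So $\sum u_i\,p(h+1)^{-1}\otimes v_i$ is a strong identity.
\end{proof}

\section{A zig-zag ideal with no identity}\label{sec:example}

We will construct a simple VOA $V$ with $V_1=0$, in which $\mm$ is not unital and $h(h+2)$ is nilpotent. It is obtained by coupling an affine VOA of level $-3$ to a holomorphic VOA of level $3$, and then removing the currents.

Let $\g$ be the simple Lie algebra of type $E_6$, with Cartan subalgebra $\h\cong\h^*$, root lattice $Q$ and weight lattice $P$. Roots have norm $2$, and we use Bourbaki's numbering. In the basis of simple roots, the highest root $\gamma$ and the fundamental weight $\varpi_4$ are
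\begin{equation}\label{eq:coeff}
\gamma=(1,2,2,3,2,1),\qquad\varpi_4=2\gamma-\alpha_2=(2,3,4,6,4,2).
\end{equation}
We write $\pi^\pm_\lambda$ for the Fock module of weight $\lambda$ over the Heisenberg algebra of $\h$ at level $\pm3$. Its lowest conformal weight is $\pm(\lambda,\lambda)/6$.

\subsection{A holomorphic VOA}
We begin with an isometry used by Miyamoto \cite{Mi}, and remove unwanted roots by Kneser's method of neighbors. For facts on the Niemeier and Leech lattices, see \cite{CS}.

\begin{lem}\label{lem:lattice}
For some $m\geq1$ there is a positive definite even unimodular lattice $N$ of rank $24+72m$ with root system $E_6^3$, and an isometry $g$ of order $3$ that permutes the three components cyclically and has fixed lattice $N^g=\{(x,x,x):x\in P\}$.
\end{lem}

\begin{proof}
Start with the Niemeier lattice $N$ of type $E_6^4$, with glue code generated by $(0,1,1,1)$ and $(1,0,1,2)$. Let $g(x_0,x_1,x_2,x_3)=(\rho x_0,x_3,x_1,x_2)$, where $\rho$ is the fourth power of a Coxeter element. Then $\rho$ has order $3$, fixes no nonzero vector, and acts trivially on $P/Q$. So $g$ preserves $N$ and has the required fixed lattice. We remove the roots of the zeroth component by repeating the following step.

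Let $r$ be one of these roots. Put $N'=N\oplus\Lambda_{24}^3$, where $\Lambda_{24}$ is the Leech lattice, and let $g$ act on each copy of $\Lambda_{24}$ by a fixed-point-free isometry of order $3$. Choose $y\in\Lambda_{24}^3$ with components of norms $4,4,6$. Leech vectors of these norms are shortest in their classes modulo $2\Lambda_{24}$, so every vector of $g^iy+2\Lambda_{24}^3$ has norm at least $14$. The vector $v=r+y$ satisfies $v+gv+g^2v=0$, $(v,v)=16$ and $(v,gv)=-8$. Also $v$ and $gv$ are independent modulo $2N'$. Set
\[
N'_v=\{x\in N':(x,v),(x,gv)\in2\ZZ\},\qquad N''=N'_v+\ZZ\,\tfrac{v}{2}+\ZZ\,\tfrac{gv}{2}.
\]
The lattice $N''$ is even and $g$-stable. It is unimodular, since $N'_v$ has index $4$ in both $N'$ and $N''$.

Vectors of $N''\setminus N'_v$ have norm at least $14/4>2$. So every root of $N''$ is a root of $N$ lying in $N'_v$, and $r$ is excluded because $(r,gv)=-1$. The three permuted components and $N^g$ are orthogonal to $v$ and $gv$, so they lie in $N''$. The fixed lattice does not grow, as it must pair integrally with $E_6^3$. Each step adds $72$ to the rank, and finitely many steps suffice.
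\end{proof}

The standard lift $\hat g$ of $g$ to the lattice VOA $V_N$ has order $3$ and fixes $V_{N^g}$ pointwise. The simple $\hat g^{\pm1}$-twisted modules have lowest weight $(18+72m)/18=1+4m$, a positive integer. By the cyclic orbifold theorem \cite{EMS}, the sum of $V_N^{\hat g}$ and the integer-weight parts of these two modules is a holomorphic, $C_2$-cofinite VOA $B$ of CFT type. As $1+4m>1$, the space $B_1$ is the diagonal copy of $\g$ in $\g^3$. It generates the simple affine VOA $L_3(\g)$.

We use the following known result (\cite[\S4.3]{CKLR} and \cite{HM}; see also \cite[Proposition 2.14]{MR}). Take a holomorphic, $C_2$-cofinite VOA of CFT type with semisimple weight one Lie algebra, and let $U$ be the commutant of a Cartan subalgebra. Then $U$ is rational and $C_2$-cofinite, the commutant of $U$ is a lattice VOA $V_\Gamma$, and the whole VOA decomposes as $\bigoplus_{a\in\Gamma^*/\Gamma}U^a\otimes V_{\Gamma+a}$. The $U^a$ list the simple $U$-modules without repetition, and $U^a\boxtimes U^b\cong U^{a+b}$.

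For $B$ we have $\Gamma=N^g$, because the operator $L_0$ of $U$ is positive on the twisted sectors and has kernel $V_{N^g}$ on $V_N$. In terms of $\h$-weights, $\Gamma$ is $3P$ and $\Gamma^*$ is $Q$. So the weight decomposition of $B$ is
\[
B=\bigoplus_{\lambda\in Q}B^\lambda,\qquad B^\lambda=U^\lambda\otimes\pi^+_\lambda,
\]
where $U^\lambda$ depends only on the class of $\lambda$ in $Q/3P$. Let $\phi(\lambda)\in\NN$ be the lowest conformal weight of $B^\lambda$. Since $B$ is self-contragredient, $\phi(-\lambda)=\phi(\lambda)$.

\begin{lem}\label{lem:phi}
The function $\phi$ has the following properties.
\begin{enumerate}[label=\textup{(\alph*)}]
\item $\phi(\lambda)-(\lambda,\lambda)/6$ is invariant under the Weyl group and under translation by $3P$.
\item $\phi(0)=0$, $\phi=1$ on roots, and $\phi\geq2$ elsewhere. Moreover $\phi(2\gamma)=\phi(\varpi_4)=2$.
\item $\phi(\lambda)\geq(\lambda,\gamma)/2$.
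\end{enumerate}
\end{lem}

\begin{proof}
The quantity in (a) is the lowest weight of $U^\lambda$, and each $B_n$ is a finite-dimensional $\g$-module. This gives (a).

For (b), we have $B_0=\CC\vac$ and $B_1=\g$. The nonzero vector $e_\gamma(-1)^2\vac\in B_2$ generates a $\g$-module having $2\gamma$ and $2\gamma-\alpha_2$ among its weights.

For (c), write $B$ as the sum of $L_3(\g)$ and other integrable modules of level $3$. The top levels of the latter have conformal weight at least $2$, and their $\h$-weights satisfy $(\lambda,\gamma)\le3$. So $L_0\geq\gamma(0)/2$ on all top levels. A negative mode raises $L_0$ by at least $1$ and $\gamma(0)$ by at most $2$, so the inequality holds on $B$.
\end{proof}

\subsection{The construction}
Let $\LL=L_{-3}(\g)$ be the simple affine VOA of level $-3$. Write its $\h$-weight spaces as $\LL^\lambda=C^\lambda\otimes\pi^-_\lambda$. The part of $\LL\otimes B$ of total $\h$-weight zero is a simple VOA,
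\[
T=\bigoplus_{\lambda\in Q}\LL^\lambda\otimes B^{-\lambda}=\bigoplus_{\lambda\in Q}V^\lambda\otimes\Pi^\lambda,
\qquad V^\lambda=C^\lambda\otimes U^{-\lambda},\quad\Pi^\lambda=\pi^-_\lambda\otimes\pi^+_{-\lambda}.
\]
Because the levels are opposite, the charges $(\lambda,-\lambda)$ span a totally isotropic lattice. So $\Pi=\bigoplus\Pi^\lambda$ is a vertex algebra, by the usual lattice formulas with trivial cocycle, and the generator $e^\lambda$ of $\Pi^\lambda$ has conformal weight $0$. Intertwining operators among Fock modules are unique up to scalars. Hence there is a map $Y_V$ on $V=\bigoplus V^\lambda$ with
\begin{equation}\label{eq:factor}
Y_T(a\otimes p,z)=Y_V(a,z)\otimes Y_\Pi(p,z).
\end{equation}
This is the vacuum space construction of \cite{DL,Li01}.

To see directly that $V$ is a vertex algebra, let $J\subset T_1=\h\oplus\h$ be the diagonal. Its modes commute with each other. For a $T$-module $S$, let $S^J$ be the subspace killed by all $J(n)$ with $n\geq0$, and put
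\[
\red(S)=S^J\Big/\sum_{n<0}J(n)S^J.
\]
As $J$ is central in its commutant $T^J$, the space $\red(T)$ is a vertex algebra, and $\red(S)$ is a module over it. Now $\red(\Pi^\lambda)=\CC e^\lambda$, and $Y_\Pi(e^\lambda,z)e^\mu\equiv e^{\lambda+\mu}$ modulo negative modes of $J$. So $\red(T)=(V,Y_V)$, and \eqref{eq:factor} embeds $T$ in $V\otimes\Pi$ as a vertex subalgebra.

\begin{lem}\label{lem:V}
With the conformal vector $\omega_T-\omega_\Pi$, the algebra $V$ is a simple VOA of CFT type, and $V_1=0$.
\end{lem}

\begin{proof}
The space $V_n$ is the subspace of $T_n$ killed by the positive modes of $\h\oplus\h$. So it is finite-dimensional, $V_0=\CC\vac$, and $V_1=0$. The maximal ideal of $V$ is unique, so it is stable under the torus dual to $Q$, and has the form $\bigoplus I^\lambda$. Then $\bigoplus I^\lambda\otimes\Pi^\lambda$ is a proper ideal of $T$, and is zero.
\end{proof}

From now on $\Aa$, $\mm$, $h$ and $\Ac_1$ refer to this $V$. Since $V_1=0$, we have $\Ba_1=\mm$.

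\begin{prop}\label{prop:nonunital}
The ring $\mm$ is not unital.
\end{prop}

\begin{proof}
The operator $e=e_\gamma(-1)$ is injective on $\LL$. Indeed, the vectors on which it is nilpotent form a submodule, which misses $\vac$ because the level is negative. Let $E=\LL[e^{-1}]$ be the Ore localization, as in \cite{Ma}. It is a $\widehat\g$-module containing $\LL$.

We check that $E$ is a weak $\LL$-module, using the identity
\[
e^kx=\sum_r\binom kr(\ad e)^r(x)\,e^{k-r}.
\]
If $x$ is a mode of an element of $\g$, then $(\ad e)^3x=0$, and the identity shows that each vector of $E$ is killed by all sufficiently high modes. Next let $x$ be a mode of a vector in the maximal ideal of the universal affine VOA. Then $(\ad e)^rx$ is a combination of modes of vectors in that ideal, of bounded conformal weight and with $\h$-weight shifted by $r\gamma$. So it kills $\LL$, and it vanishes for large $r$. Taking $k$ large, we see that $x$ kills $E$.

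The inequality $L_0\geq\gamma(0)/2$ holds on $\LL$, and $e$ commutes with $L_0-\gamma(0)/2$, so it holds on $E$. By Lemma~\ref{lem:phi}(c), the $T$-module $S=\bigoplus E^\lambda\otimes B^{-\lambda}$ is therefore $\NN$-graded by $L_0$. Thus $\red(S)$ is an $\NN$-graded $V$-module, and its degree zero part $S_0$ is an $\Aa$-module.

Normalize $(e_\gamma,e_{-\gamma})=1$, and consider
\[
a=e_\gamma(-1)\vac\otimes e_{-\gamma}(-1)\vac\in V_2,\qquad s=e^{-1}\vac\otimes e_\gamma(-1)\vac\in S_0.
\]
The zero mode of $a$ is $\sum_ne_\gamma(-n)\otimes e_{-\gamma}(n)$. The terms with $n\le0$ kill the first factor of $s$, and those with $n\geq2$ kill the second. So $[a]s=3\,\vac\otimes\vac$, a nonzero vector killed by $\mm$. If $\epsilon$ were an identity of $\mm$, we would have $[a]s=\epsilon[a]s=0$.
\end{proof}

\subsection{From $V$-modules to affine modules}
By a \emph{weight module} we mean a weak $\LL$-module on which $\h$ and $L_0$ act semisimply, with $\h$-weights in $Q$. Weight spaces may be infinite-dimensional. We let the degree derivation $D$ of $\widehat\g$ act as $-L_0$. A weight then has the form $\mu=\bar\mu-3\Lambda_0-\Delta(\mu)\delta$, where $\bar\mu\in Q$ and $\Delta(\mu)$ is the conformal weight. Put
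\[
f(\mu)=\Delta(\mu)+\phi(\bar\mu).
\]
We say that a weight module $W$ has \emph{height} $\eta\in\CC$ if $\eta\in f(\supp W)\subset\eta+\NN$.

\begin{lem}\label{lem:transfer}
If $h$ acts as a scalar $\eta$ on a nonzero $\Aa$-module $\Maa$, then there is a simple weight module of height $\eta$.
\end{lem}

\begin{proof}
The operator $L_0$ acts on $X=\PhiL(\Maa)$ semisimply, with lowest eigenvalue $\eta$. Since the subalgebra $U\subset V^0$ is rational, we can write $X=\bigoplus_{a\in Q/3P}X^a\otimes U^{-a}$ with graded multiplicity spaces $X^a$. For $\lambda\in Q$ put $W^\lambda=X^{\lambda+3P}\otimes\pi^-_\lambda$. By the fusion rules of $U$,
\[
S=\bigoplus_{\lambda\in Q}W^\lambda\otimes B^{-\lambda}=\bigoplus_{\lambda\in Q}(X^{\lambda+3P}\otimes U^{-\lambda})\otimes\Pi^\lambda
\]
is a $T$-submodule of $X\otimes\Pi$. Its conformal weights lie in $\eta+\NN$ and include $\eta$. We claim that $W=\bigoplus W^\lambda$ is a weak $\LL$-module.

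Take homogeneous $u\in\LL^\lambda$ and $w\in W^\kappa$, and a homogeneous functional $w'$ on $W^{\lambda+\kappa}$. The map
\[
b\otimes b'\longmapsto z^{\wt u+\wt w-\wt w'}\big\langle w',Y_S(u\otimes b,z)(w\otimes b')\big\rangle
\]
from $B^{-\lambda}\otimes B^{-\kappa}$ to $B^{-\lambda-\kappa}(\!(z)\!)$ satisfies the Jacobi identity for $B^0$. The power of $z$ gives it the correct bracket with $L_0$, so it is an intertwining operator of $B^0$-modules. As $B^0=U\otimes\pi_0^+$ and fusion rules multiply under tensor products \cite[Theorem 2.10]{ADL}, the space of such operators is one-dimensional. It is spanned by the restriction of $Y_B$, which is nonzero because $B$ is simple. Hence there is a unique map $Y_W$ with
\[
Y_S(u\otimes b,z)=Y_W(u,z)\otimes Y_B(b,z).
\]
It extends the evident action of $\LL^0$. It is lower truncated because the conformal weights of each $W^\lambda$ are bounded below.

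For the Jacobi identity, fix homogeneous $u_1,u_2,w,w'$ of definite $\h$-weights. By \cite{FHL}, we must show that the matrix coefficients
\begin{gather*}
\langle w',Y_W(u_1,z_1)Y_W(u_2,z_2)w\rangle,\qquad\langle w',Y_W(u_2,z_2)Y_W(u_1,z_1)w\rangle,\\
\langle w',Y_W(Y_\LL(u_1,z_1-z_2)u_2,z_2)w\rangle
\end{gather*}
are the three expansions of a single element of $\mathcal O=\CC[z_1^{\pm1},z_2^{\pm1},(z_1-z_2)^{-1}]$. Each choice of vectors of $B$ with the opposite $\h$-weights gives correlation functions $r_B\in\mathcal O$ for $B$ and $r_S\in\mathcal O$ for $S$. In each of the three expansions, $r_S$ is the product of $r_B$ and the matrix coefficient above.

The functions $r_B$ are not all zero, since $B$ is simple. By the $L_{-1}$-derivative property, their span is stable under $\partial_{z_1}$ and $\partial_{z_2}$. So they have no common zero, and generate the unit ideal of $\mathcal O$. Write $1=\sum q_ir_{B,i}$ with $q_i\in\mathcal O$. Then all three matrix coefficients are expansions of $\sum q_ir_{S,i}$, which proves the claim.

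By construction, $W$ is a weight module of height $\eta$. Choose a weight vector on which $f$ takes the value $\eta$. Any simple quotient of the submodule that it generates has height $\eta$.
\end{proof}

\subsection{The possible heights}
The extended affine Weyl group acts on weight modules, by inner automorphisms and spectral flow \cite{Li97}. It preserves $(\mu,\mu)=(\bar\mu,\bar\mu)+6\Delta(\mu)$, and its translations move $\bar\mu$ by elements of $3P$. By Lemma~\ref{lem:phi}(a) it therefore preserves $f$, and so preserves heights. This group contains the rotations of the affine Dynkin diagram, which permute the end nodes $0,1,6$ transitively.

Arakawa and Moreau \cite[Theorem 3.1 and Table 1]{AM}, using work of Joseph \cite{Jo}, showed that $\LL$ has exactly seven simple highest weight modules. Their highest weights $\nu_0,\dots,\nu_6$ have finite parts
\begin{equation}\label{eq:seven}
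\begin{gathered}
\bar\nu_0=0,\qquad\bar\nu_4=-\varpi_4,\qquad\bar\nu_j=-\varpi_4-\alpha_j\quad(j=2,3,5),\\
\bar\nu_1=\bar\nu_3-2\alpha_1,\qquad\bar\nu_6=\bar\nu_5-2\alpha_6.
\end{gathered}
\end{equation}
The Sugawara formula gives $\Delta(\nu_0)=0$ and $\Delta(\nu_j)=-2$ for $j\neq0$. Modulo $\delta$, these weights are, in order,
\[
-3\Lambda_0,\quad-3\Lambda_1,\quad\Lambda_0-2\Lambda_2,\quad\Lambda_1-2\Lambda_3,\quad-\Lambda_4,\quad\Lambda_6-2\Lambda_5,\quad-3\Lambda_6.
\]
So $\nu_j$ is dominant integral at every node other than $j$. Each $\nu_j$ is a rotation of $\nu_0$, $\nu_2$ or $\nu_4$, and $\bar\nu_2=-2\gamma$. Lemma~\ref{lem:phi}(b) thus gives
\begin{equation}\label{eq:fzero}
f(\nu_j)=0\qquad\text{for all }j.
\end{equation}

\begin{prop}\label{prop:height}
If a simple weight module $W$ has height $\eta$, then $\eta=0$ or $\eta=-2$.
\end{prop}

\begin{proof}
The first two steps adapt Fernando's analysis of weight modules \cite{Fe}. The lower bound on $f$ replaces his assumption of finite multiplicities.

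\smallskip\noindent\emph{Step 1: a parabolic subalgebra.}
Since $W$ is simple, each real root vector of $\widehat\g$ acts either injectively or locally nilpotently. Let $\mathcal R$ be the set of real roots of the first kind, so that $\supp W+\mathcal R\subset\supp W$. No sum of elements of $\mathcal R$ is a positive multiple of $\delta$, because $f(\mu+\delta)=f(\mu)-1$.

View a root $\alpha+n\delta$ as the affine function $x\mapsto(\alpha,x)+n$ on $\h_{\mathbb R}$, and let
\[
\mathcal P=\{x\in\h_{\mathbb R}:\beta(x)\leq0\text{ for all }\beta\in\mathcal R\}.
\]
For each $\alpha$ we have $\alpha+n\delta\notin\mathcal R$ when $n$ is large, so finitely many of these inequalities define $\mathcal P$. By Farkas' lemma and the preceding paragraph, $\mathcal P$ is nonempty. Choose $x\in\mathcal P$ such that every root vanishing at $x$ vanishes on all of $\mathcal P$. After twisting $W$, we may assume that $x$ lies in the closed fundamental alcove. The roots vanishing at $x$ then form the finite root system $R_I$ attached to a proper subset $I$ of the nodes.

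Each $\beta\in R_I$ vanishes on $\mathcal P$. By Farkas' lemma again, $\beta=\sum_{i\ge1} c_i\beta_i-c_0\delta$ with $\beta_i\in\mathcal R$ and rational $c_i\geq0$. All the terms on the right are nonpositive at $x$, so all vanish there. We conclude that
\begin{equation}\label{eq:span}
\text{every }\beta\in R_I\text{ has a positive multiple that is a sum of elements of }\mathcal R\cap R_I.
\end{equation}
Write $\widehat\g=\n^-\oplus\lv\oplus\n^+$ according to the signs of the roots at $x$. The Lie algebra $\lv$ is finite-dimensional and reductive, with root system $R_I$.

\smallskip\noindent\emph{Step 2: the top of $W$.}
The real root vectors of $\n^+$ act locally nilpotently because $x\in\mathcal P$. The imaginary ones do so because they lower $f$. A weight vector $w$ is killed by $t^n\g[t]$ for large $n$, and this is an ideal of finite codimension in $\n^+$. By the Poincar\'e--Birkhoff--Witt theorem, $\mathcal U(\n^+)w$ is finite-dimensional. It therefore contains a nonzero weight vector killed by $\n^+$.

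Let $M$ be the $\lv$-module generated by this vector. Then $W=\mathcal U(\n^-)M$, so $M$ is the top piece of $W$ for the grading defined by $x$. Since $W$ is simple, so is $M$.

We claim that $\supp M$ is a full coset of $\ZZ R_I$. By \eqref{eq:span}, there is $n\geq1$ such that $\supp M$ is stable under translation by $n\beta$ for all $\beta\in R_I$. Suppose that $\mu\in\supp M$ and $\mu+\beta\notin\supp M$. Translating by a multiple of $n\beta$, we may assume $(\mu,\beta)<0$. A nonzero vector of $M$ of weight $\mu$ is then an $\mathfrak{sl}_2$-highest weight vector of negative weight, so $e_{-\beta}^{\,n-1}$ does not kill it. Thus $\mu-(n-1)\beta$, and with it $\mu+\beta$, lies in $\supp M$. This contradiction proves the claim.

\smallskip\noindent\emph{Step 3: comparison with a highest weight module.}
By Duflo's theorem \cite{Du}, $M$ has the same annihilator in $\mathcal U(\lv)$ as some simple highest weight $\lv$-module $M'$. Let $\nu$ be its highest weight. Comparing the actions of the center of $\lv$, we get $\supp M\subset\nu+\CC R_I$. The module $M'$ is the top piece of the simple highest weight $\widehat\g$-module $L(\nu)$.

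Let $y$ be either $L_0+D$, or a mode of a homogeneous weight vector in the maximal ideal of the universal affine VOA. Take weight vectors $u,u'\in\mathcal U(\widehat\g)$ such that $uyu'$ has degree zero with respect to $x$. By the Poincar\'e--Birkhoff--Witt theorem, $uyu'$ acts on the $\n^+$-invariants of all smooth modules of level $-3$ through one fixed element of $\mathcal U(\lv)$. This element kills $M$, so it kills $M'$. As $u,u'$ are arbitrary and $L(\nu)$ is simple, $y$ kills $L(\nu)$. Hence $L(\nu)$ is an $\LL$-module on which $D=-L_0$, and $\nu=\nu_j$ for some $j$.

Every connected component of $I$ contains $j$. Otherwise $\nu$ would be dominant integral on that component. Its root vectors would then act nilpotently on $M'$, and hence on $M$, contrary to \eqref{eq:span}. So $I$ is empty or connected. Being proper, it omits one of the three end nodes, and after a rotation we may assume that $0\notin I$. We keep the name $\nu_j$ for the rotated weight.

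Now $R_I$ consists of roots of $\g$. For $\mu\in\supp M$ we get $\Delta(\mu)=\Delta(\nu_j)$ and $\bar\mu-\bar\nu_j\in Q\cap\CC R_I=\ZZ R_I$. By Step 2,
\[
\supp M=\nu_j+\ZZ R_I.
\]
In particular, \eqref{eq:fzero} shows that $\eta$ is an integer and $\eta\leq0$.

\smallskip\noindent\emph{Step 4: lower bounds.}
Since $0\notin I$, the conformal weights of $W$ lie in $\Delta(\nu_j)+\NN$, and $W$ is generated by its lowest level $\mathcal U(\g\cap\n^-)M$. If $j=0$, then $f\geq0$ on $\supp W$, so $\eta=0$.

Let $j\neq0$, so that $\Delta\geq-2$ on $\supp W$. If $I=\{1,\dots,6\}$, then $M$ has a weight with $\bar\mu=0$, and $\eta=-2$.

Otherwise choose $i\in\{1,\dots,6\}\setminus I$. By \eqref{eq:seven}, the coefficient of $\alpha_i$ in any $\h$-weight of the lowest level is at most its coefficient in $-\varpi_4$. By \eqref{eq:coeff}, this is strictly less than its coefficient in $-\gamma$. So no such weight is zero or a root, and $\phi(\bar\mu)\geq2$ whenever $\Delta(\mu)=-2$. An $\h$-weight of the next level differs from one of the lowest level by zero or a root, so it is nonzero. Thus $\phi(\bar\mu)\geq1$ whenever $\Delta(\mu)=-1$. Hence $f\geq0$ on $\supp W$, and $\eta=0$.
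\end{proof}

\begin{thm}\label{thm:example}
The VOA $V$ is simple and of CFT type, $\Ac_1$ is strongly unital, and $\Ba_1$ is not unital.
\end{thm}

\begin{proof}
By Lemma~\ref{lem:V} and Proposition~\ref{prop:nonunital}, only the claim about $\Ac_1$ remains. The algebra $\Aa$ has countable dimension over $\CC$. So the central element $h$ acts by a scalar on each simple $\Aa$-module, and the Jacobson radical of $\Aa$ is nil \cite{Am}. By Lemma~\ref{lem:transfer} and Proposition~\ref{prop:height}, the scalar is $0$ or $-2$. Thus $h(h+2)$ lies in the radical, and $h^n(h+2)^n=0$ for some $n$. Now apply Lemma~\ref{lem:gap}.
\end{proof}

\begin{remark}
The example also shows that firmness in Theorem~\ref{thm:main} cannot be weakened to the condition $\Ba_d\Maa=\Maa$, even when $\Ac_d$ is strongly unital. Take $\Maa=\mm S_0$, with $S_0$ as in the proof of Proposition~\ref{prop:nonunital}. This module contains $V_0$, and both $\Maa$ and $\Maa/V_0$ satisfy the weaker condition because $\mm^2=\mm$. But $F(V_0)=0$ by \eqref{eq:full}, so $F$ turns the quotient map $\Maa\to\Maa/V_0$ into an isomorphism.
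\end{remark}

\end{document}
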